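\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\injrad}{\operatorname{inj.rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Stability of pure nilpotent structures]{Stability of Pure Nilpotent Structures by a Single Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a corrected form of the Jiang--Xu stability theorem for pure nilpotent Killing structures. For two Lipschitz equivalent, sufficiently collapsed metrics of bounded sectional curvature, one center of mass defines a smooth map, close to the identity, that intertwines the two structures. The map is a diffeomorphism if the metrics have small relative oscillation on the scale of the collapsed orbits. This holds, for instance, if their connections differ by a bounded tensor or if the metrics are $C^0$-close. Some such condition is necessary: the statement of 2018, which assumes Lipschitz equivalence alone, fails on $S^9$.
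\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background}
A complete Riemannian manifold with bounded sectional curvature and everywhere small injectivity radius has approximate local symmetry. By Cheeger--Fukaya--Gromov \cite{CFG}, a nearby metric is invariant under a sheaf $\n$ of nilpotent Lie algebras of vector fields, whose orbits account for the collapsed directions. This sheaf is a \emph{nilpotent Killing structure}. It is \emph{pure} if all its stalks have the same dimension, written $\dim\n$.

One would like to know how far $\n$ depends on the metric. Structures arising from a single metric were compared in \cite[Section 7]{CFG}, and continuous families of metrics were treated by Petrunin--Rong--Tuschmann \cite{PRT}. Jiang and Xu \cite[Theorem 0.1]{JX} stated the following. (All references to \cite{JX} concern the arXiv text of May 2018.)

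\begin{itemize}
\item[(S)] \emph{For all $n$ and $L_0$ there is $\epsilon>0$ with this property. If two complete $\epsilon$-collapsed metrics on $M^n$ with $|\sec|\le1$ have Lipschitz distance at most $L_0$, and their structures are pure, then a diffeomorphism carries one structure into the other, and onto it when the dimensions agree.}
\end{itemize}

Their argument works with two fibrations of frame bundles. It compares the vertical distributions by a blow-up, and then builds in turn a diffeomorphism of the bases, a bundle isomorphism and an affine correction. Unequal dimensions are handled by the compatibility theorem of \cite{CFG}. Jiang--Kong--Xu \cite[Theorems 1.1 and 1.2]{JKX} later used the same scheme for fibrations over regular limits under Ricci curvature and local covering bounds. There the two metrics are assumed to be either $C^0$-close, or Lipschitz equivalent with a bounded difference of connections.

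Our aim is a shorter proof. It cannot be a proof of (S) word for word, because \emph{(S) is false}; see Theorem \ref{thm-example}. Under the hypotheses of (S) we obtain the whole conclusion except invertibility of the map. We obtain invertibility under one further condition, which is implied by either of the two comparison hypotheses of \cite{JKX}.

\subsection{Main results}
Manifolds are connected. As in \cite{JX}, each collapsed metric is replaced by its nearby invariant metric. The resulting notion of an \emph{$\epsilon$-collapsed pure structure} $(g,\n)$ is recalled in Section \ref{sec-pure}. Two metrics are \emph{$L$-equivalent} if $L^{-2}g_1\le g_2\le L^2g_1$. Metrics at Lipschitz distance at most $L_0$ become $e^{2L_0}$-equivalent after one of them is pulled back by a diffeomorphism.

We say that $(g_1,g_2)$ has \emph{oscillation at most $\eta$ at scale $r$} if for each $x\in M$ there is an immersion $\psi$ of the Euclidean ball $B^n(r)$ into $M$ such that $\psi(0)=x$, the inner product $(\psi^*g_1)_0$ is the standard one, and
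\begin{equation}\label{eq-osc}
e^{-2\eta}(\psi^*g_i)_0\le \psi^*g_i\le e^{2\eta}(\psi^*g_i)_0\quad\text{on }B^n(r),\qquad i=1,2.
\end{equation}
In words, both metrics have almost constant coefficients in a common chart.

\begin{theorem}\label{thm-main}
For $n,K,L\ge1$ there are positive constants $\eta(n,L)$, $\epsilon_0(n,K,L)$ and $C_0(n,K,L)$ with the following property.

Let $(g_i,\n_i)$, $i=1,2$, be $\epsilon$-collapsed pure structures on $M^n$, where $\epsilon\le\epsilon_0$, numbered so that $\dim\n_1\le\dim\n_2$. Suppose that $|\sec(g_i)|\le K$ and that the metrics are $L$-equivalent. Then there is a smooth map $\Phi:M\to M$, homotopic to the identity and moving points by at most $C_0\epsilon$, such that:
\begin{enumerate}
\item For each $x\in M$ there is an injective homomorphism of stalks $\theta_x:\n_{1,x}\to\n_{2,\Phi(x)}$ with $d\Phi(\xi)=(\theta_x\xi)\circ\Phi$ near $x$ for all $\xi\in\n_{1,x}$.
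\item If $(g_1,g_2)$ has oscillation at most $\eta$ at scale $C_0\epsilon$, then $\Phi$ is a diffeomorphism. Hence $\Phi_*\n_1$ is a subsheaf of $\n_2$, and equals $\n_2$ if the dimensions agree.
\end{enumerate}
\end{theorem}

The manifold may be noncompact and the structures may have singular orbits. Here are two cases in which the oscillation condition is automatic.

\begin{theorem}\label{thm-cases}
After $\epsilon_0(n,K,L)$ is decreased, the map $\Phi$ of Theorem \ref{thm-main} is a diffeomorphism in each of the following cases:
\begin{enumerate}
\item[(a)] $|\nabla^{g_1}-\nabla^{g_2}|\le L$, measured in either metric;
\item[(b)] $g_2$ is $e^{\eta/3}$-equivalent to a constant multiple of $g_1$.
\end{enumerate}
\end{theorem}

By (b), statement (S) is true when $L_0$ is below a constant depending only on $n$. In particular, if two smoothings stay this close to a given metric, and are sufficiently collapsed in terms of their curvature bounds, then their pure structures are conjugate or nested. This is the application \cite[Theorem 0.3]{JX}, with a dimensional constant in place of the Lipschitz distance $1$ allowed there.

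The next result shows that the condition in Theorem \ref{thm-main}(2) cannot be omitted.

\begin{theorem}\label{thm-example}
There are $L\ge1$ and, for all small $\epsilon>0$, two $L$-equivalent metrics on $S^9$ with $|\sec|\le1$, each invariant under a free circle action with orbits of length $2\pi\epsilon$, whose orbit spaces are $\CP^4$ and $\CP^4\#\Sigma^8$ with fixed metrics. Here $\Sigma^8$ is the exotic $8$-sphere. The actions define $O(\epsilon)$-collapsed pure structures, and no diffeomorphism carries either structure into the other.
\end{theorem}

\begin{remark}
The step of \cite{JX} that fails is Proposition 2.2, which asserts that the two vertical distributions are pointwise close. Take a flat torus fibered by short circles. Pull back its metric and fibration by a rescaled copy, supported in a tiny disc, of a fixed diffeomorphism that is a quarter turn near the center. The Lipschitz constant does not depend on the scale, but the two vertical lines at the center are perpendicular. In the blow-up, a Lipschitz bound gives only uniform convergence of the identity maps, which does not control tangent spaces.
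\end{remark}

\begin{remark}
Identifying two nilpotent groups through their lattices, and averaging over the compact quotient, comes from \cite[Section 7]{CFG} and is also the last step of \cite{JX}. The averaging goes back to Grove--Karcher \cite{GK}. Working in a ball of the tangent space is standard, see \cite{Fu}, and the principle that short loops determine the structure is stated in \cite[Remark 0.2]{JX}. Mollifying an almost isometry to a diffeomorphism is due to Shikata \cite{Sh} and Karcher \cite{Ka}. The simplification here is to average and mollify in one formula, directly on $M$, so that the two actions need only be compared in $C^0$. The example is an explicit instance of Munkres' principle \cite{Mu} that null-homologous singularities of a homeomorphism can be removed.
\end{remark}

Section 1 contains the preliminaries and Section 2 an outline. Sections 3 to 5 prove Theorems \ref{thm-main} and \ref{thm-cases}. Section 6, which is independent of them, proves Theorem \ref{thm-example}.

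\section{Notations and Preliminaries}

The letters $C$ and $c$ denote large and small positive constants depending only on $n,K,L$. We write $\varkappa(\eta\,|\,n,\dots)$ for a quantity that tends to $0$ with $\eta$ when the other parameters are fixed.

\subsection{Pure structures}\label{sec-pure}
Let $g$ be a complete metric and let $\n$ be a pure nilpotent Killing structure for $g$, of positive dimension. We use the following description from \cite{CFG}.

The sheaf $\n$ is locally constant and consists of Killing fields. These lift to the orthonormal frame bundle $FM$ with its canonical metric. The lifted orbits are the fibers of an $O(n)$-equivariant fiber bundle $f:FM\to Y$, which is a Riemannian submersion with compact fibers. On the universal cover of a fiber, the lifted fields generate a simply transitive action of a simply connected nilpotent Lie group.

For $x\in M$, choose a frame $u$ at $x$, let $Z$ be the fiber through $u$, and put
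\[
\delta(x)=\diam Z\quad\text{(intrinsic)},\qquad \iota(x)=\min\{1,\injrad_Y f(u)\}.
\]
These numbers do not depend on $u$, and $\delta$ is continuous. We call $(g,\n)$ \emph{$\epsilon$-collapsed} if
\begin{equation}\label{eq-collapse}
\delta(x)\le\epsilon\,\iota(x)\qquad\text{for all }x\in M.
\end{equation}

This is the form in which \cite{JX} uses the hypothesis that $\n$ is the pure structure associated to a collapsed metric; see (2.1.3) and the proof of Theorem 0.1 there. We do not need the further bounds used there on the curvature of $Y$ and on the second fundamental form of the fibers. The invariant metric of \cite{CFG} can be taken as $C^1$-close to the original one as desired, at the cost of a larger curvature bound. This is why we carry the parameter $K$, and why it matters that $\eta$ is independent of $K$.

\subsection{Three classical facts}

\begin{lemma}[Macbeath \cite{Ma}; see {\cite[I.8.10--8.11]{BH}}]\label{lem-macbeath}
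Let a group $\Lambda$ act by homeomorphisms on a connected, simply connected manifold, and let $W$ be a connected open set whose translates cover it. Then $S=\{\lambda:\lambda W\cap W\ne\emptyset\}$ generates $\Lambda$. If a map $\theta$ from $S$ to a group satisfies $\theta(\lambda\mu)=\theta(\lambda)\theta(\mu)$ whenever $\lambda,\mu,\lambda\mu\in S$, then it extends to a homomorphism on $\Lambda$.
\end{lemma}

\begin{lemma}[Malcev; see {\cite[Theorem 2.11]{Ra}}]\label{lem-malcev}
Let $N,N'$ be simply connected nilpotent Lie groups and $\Lambda\subset N$ a lattice. Every homomorphism $\Lambda\to N'$ extends uniquely to a Lie group homomorphism $N\to N'$.
\end{lemma}

\begin{lemma}[John \cite{Jo}]\label{lem-john}
If a smooth map $\psi:B^n(1)\to\R^n$ satisfies $e^{-\eta}|w|\le|d\psi(w)|\le e^\eta|w|$ for all tangent vectors $w$, then it is uniformly $\varkappa(\eta\,|\,n)$-close to an affine isometry.
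\end{lemma}

In this qualitative form, Lemma \ref{lem-john} follows from the Arzel\`a--Ascoli theorem. Indeed, path lifting gives $e^\eta$-Lipschitz local inverses on balls of locally uniform size, so any limit as $\eta\to0$ is a local isometry.

\subsection{Local covers}\label{sec-cover}
Let $g_1,g_2$ be as in Theorem \ref{thm-main} and fix $x\in M$. Let $B=B_x$ be the ball of radius $K^{-1/2}$ about the origin $o$ of $(T_xM,g_2)$, and let $\pi:B\to M$ be the exponential map of $g_2$. Pull both metrics and both sheaves back to $B$, and let $d_i$ be the distance of $g_i$ on $B$. Since $B$ is simply connected, each germ in $\n_{i,x}$ extends uniquely to a $g_i$-Killing field on $B$.

Both metrics on $B$ have bounded curvature and are $C$-equivalent to the Euclidean metric. Hence their injectivity radii are at least $c$ on the concentric half ball \cite[Section 4]{CGT}. We can therefore fix $\rho=\rho(n,K,L)>0$ such that, for $i=1,2$, the $g_i$-ball of radius $10L\rho$ about $o$ is relatively compact and strongly convex, and on this ball
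\begin{equation}\label{eq-hess}
\Hess \tfrac12d_i^2(p,\cdot)\ge\tfrac12g_i,\qquad \log^i_p:=(\exp^{g_i}_p)^{-1}\ \text{is $2$-bi-Lipschitz},
\end{equation}
for each of its points $p$.

Let $U$ and $2U$ be the $g_2$-balls of radii $\rho$ and $2\rho$ about $o$. For $\gamma:2U\to B$ put
\[
\disp\gamma=\sup_{z\in U}d_2(z,\gamma z).
\]
We only compose boundedly many maps, each moving points by much less than $\rho$. Identities between such compositions are understood on $U$.

A \emph{deck transformation} is a smooth map $\gamma:2U\to B$ with $\pi\circ\gamma=\pi$. It is a local isometry of \emph{both} metrics.

\section{Outline of the Proof of Theorem \ref{thm-main}}

Each $\n_i$ generates a local action on $B$ of a simply connected nilpotent group $N_i$. The proof has three steps.

Step 1. The deck transformations of small displacement are the short elements of a lattice $\Lambda_i\subset N_i$. As deck transformations do not depend on the metric, we obtain an embedding $\theta:N_1\to N_2$. See Proposition \ref{prop-theta}.

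Step 2. Define $\Phi(p)$ as the center of mass of the points $\theta(a)^{-1}az$, where $a$ runs over $\Lambda_1\backslash N_1$ and $z$ over a small ball about $p$. A change of variables gives equivariance. See Proposition \ref{prop-Phi}.

Step 3. Differentiate the weight on the ball. If the oscillation is small, $d\Phi$ is invertible. See Proposition \ref{prop-nondeg}.

\section{The Embedding $\theta$ between Nilpotent Groups}

Fix $x\in M$. Until the end of the proof of Lemma \ref{lem-deck} we also fix $i\in\{1,2\}$ and omit it from the notation.

Let $u$ be a frame at $x$, let $\hat u$ be the frame at $o$ above it, and let $Z$ be the fiber through $u$. The lift of $\xi\in\n_x$ has length
\[
\|\xi\|=\bigl(|\xi(o)|^2+|\nabla\xi(o)|^2\bigr)^{1/2}
\]
at $u$. Let $N$ be the simply connected group whose algebra of right-invariant fields is $\n_x$. Give it the left-invariant metric defined by $\|\cdot\|$, and write $|a|=d_N(e,a)$. By Section \ref{sec-pure}, the orbit map is a Riemannian covering $q:N\to Z$ with $q(e)=u$.

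\begin{lemma}\label{lem-deck}
There is $c_1(n,K,L)>0$ such that the following hold for $\epsilon\le c$, where $a\in N$ is called \emph{small} if $|a|\le c_1$.
\begin{enumerate}
\item The map $\log:N\to\n_x$ is $2$-bi-Lipschitz on small elements. These act on $2U$ by the time-one flows of their logarithms, are determined by their actions, and satisfy $C^{-1}|a|\le\disp a\le C|a|$.
\item $Z=\Lambda\backslash N$ for a lattice $\Lambda$ generated by its elements with $|\lambda|\le3\delta(x)$. A small element lies in $\Lambda$ if and only if it acts as a deck transformation.
\item Every deck transformation $\gamma$ with $\disp\gamma\le c\,\iota(x)$ is the action of a small element of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Killing field satisfies $|\nabla^2\xi|\le C|\xi|$. Hence $|\xi|+|\nabla\xi|\le C\|\xi\|$ on the convex ball of Section \ref{sec-cover}, and $\|[\xi,\zeta]\|\le C\|\xi\|\|\zeta\|$. The map $\exp:\n_x\to N$ is a global diffeomorphism, and by the bracket bound its left-trivialized differential at $\xi$ is $I+O(\|\xi\|)$. This gives the assertion on $\log$. For $\|\xi\|\le c$ the time-one flows exist on $2U$, form a local action of $N$, and move points by at most $C\|\xi\|$.

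For the lower bound, let $\sigma:[0,1]\to B$ be the flow line of $\xi$ from $z\in U$. It has constant speed $v=|\xi(z)|$ and acceleration at most $C\|\xi\|v\le v/4$. By \eqref{eq-hess},
\[
\tfrac{d^2}{dt^2}\,\tfrac12d^2(z,\sigma(t))\ge\tfrac12v^2-\tfrac14v^2,
\]
so $d(z,\sigma(1))\ge v/2$. Also $\|\xi\|\le C\sup_U|\xi|$, because $\xi$ is a Jacobi field along each geodesic of length $\rho/L$ from $o$, and is controlled by its two end values. Thus $\|\xi\|\le C\disp(\exp\xi)$.

Choose $c_1$ so that these estimates apply to products of three small elements. If small elements $a,a'$ have the same action, then $\disp(a^{-1}a')=0$, and so $a=a'$.

(2) For small $a$ we have $q(a)=\pi_*a_*\hat u$, since both sides are obtained by following the lift of $\log a$ for unit time. A local isometry is determined by its effect on one frame. Therefore $q(a)=u$ if and only if $\pi\circ a=\pi$.

The covering group of $q$ is generated by those $\gamma$ for which $a=\gamma(e)$ satisfies $|a|\le3\delta(x)$. For such $a$ we have $\pi\circ a=\pi$, so $q(ab)=q(b)$ for $b$ near $e$. Hence $\gamma$ agrees with left translation by $a$ near $e$, and thus everywhere, both being isometries. So the covering group is the lattice $\Lambda=q^{-1}(u)$.

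(3) Let $d_F$ be the distance in the frame bundle of $B$. A local isometry $\gamma$ with $\disp\gamma\le c$ satisfies
\begin{equation}\label{eq-frame}
C^{-1}\disp\gamma\le d_F(\hat u,\gamma_*\hat u)\le C\disp\gamma .
\end{equation}
Indeed, $\gamma\exp(\hat uw)=\exp(\gamma_*\hat u\,w)$, and by the Jacobi equation $\exp(\hat uw)$ is $C$-Lipschitz in the frame for $|w|\le L\rho$. This gives the first inequality. For the second, let $u'$ be the parallel translate of $\hat u$ to $\gamma o$. Then $d_F(\hat u,u')\le C\disp\gamma$. Consequently $\exp(u'w)$ and $\exp(\gamma_*\hat u\,w)$ are within $C\disp\gamma$ for $|w|<\rho/L$, and \eqref{eq-hess} gives $d_F(u',\gamma_*\hat u)\le C\disp\gamma$. We take $c_1$ so small that \eqref{eq-frame} applies to small elements.

Now let $\gamma$ be as in (3), and put $t=d_F(\hat u,\gamma_*\hat u)$. Choose a small $a$ minimizing $d_F(a_*\hat u,\gamma_*\hat u)$. The minimum is at most $t$, so $d_F(\hat u,a_*\hat u)\le2t$ and $|a|\le Ct$. If the constant in (3) is small enough, then $|a|<c_1$ and $t<\iota(x)$.

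The minimum is thus interior, so a minimal geodesic from $a_*\hat u$ to $\gamma_*\hat u$ is normal to the orbit. Its image in $FM$ is a horizontal geodesic from $q(a)\in Z$ to $u\in Z$. This projects to a geodesic loop at $f(u)$ of the same length, which is less than $\iota(x)$. The length must be zero. Hence $\gamma$ is the action of $a$, and $a\in\Lambda$ by (2).
\end{proof}

We restore the indices. A homomorphism and its differential are denoted by the same letter.

\begin{lemma}\label{lem-match}
There is $c_2(n,K,L)>0$ with the following property. If $\{i,j\}=\{1,2\}$ and $\delta_i(x)\le c_2\iota_j(x)$, then there is a homomorphism $\theta:N_i\to N_j$ with $\theta(\Lambda_i)\subset\Lambda_j$ such that
\begin{gather}
C^{-1}\|\xi\|\le\|\theta\xi\|\le C\|\xi\|\qquad(\xi\in\n_{i,x}),\label{eq-norm}\\
\theta(\lambda)\text{ and }\lambda\text{ have the same action}\qquad(\lambda\in\Lambda_i,\ |\lambda|\le10\delta_i(x)).\label{eq-same}
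\end{gather}
\end{lemma}

\begin{proof}
Write $\delta=\delta_i(x)$ and $S=\{\lambda\in\Lambda_i:|\lambda|<R\delta\}$. The constant $R\ge100$ is chosen below, and $c_2$ is then taken small in terms of $R$.

Each $\lambda\in S$ acts as a deck transformation of displacement at most $CRc_2\iota_j(x)$. By Lemma \ref{lem-deck}(3), this is the action of a small element $\theta(\lambda)\in\Lambda_j$. By Lemma \ref{lem-deck}(1),
\[
A^{-1}\|\log\lambda\|\le\|\log\theta(\lambda)\|\le A\|\log\lambda\|,
\]
where $A=A(n,K,L)\ge1$ does not depend on $R$. We set $R=100A^2$.

If $\lambda,\mu,\lambda\mu\in S$, then $\theta(\lambda\mu)^{-1}\theta(\lambda)\theta(\mu)$ acts trivially and hence equals $e$. Lemma \ref{lem-macbeath}, with $W=\{|a|<R\delta/2\}$, extends $\theta$ to a homomorphism $\Lambda_i\to\Lambda_j$. Lemma \ref{lem-malcev} extends it to $N_i\to N_j$.

It remains to prove \eqref{eq-norm}. Let $\|\xi\|=R\delta/2$, and choose $\lambda\in\Lambda_i$ within $\delta$ of $\exp\xi$. Then $\lambda\in S$ and $\|\xi-\log\lambda\|\le2\delta=\frac4R\|\xi\|$. The operator norm therefore satisfies $\|\theta\|\le A(1+\frac4R)+\frac4R\|\theta\|$, so $\|\theta\|\le2A$. In turn,
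\[
\|\theta\xi\|\ge\Bigl(\frac{1-4/R}{A}-\frac{8A}R\Bigr)\|\xi\|\ge\frac{\|\xi\|}{2A}.\qedhere
\]
\end{proof}

To compare base points, let $p\in B_x$ be close to $o$ and put $x'=\pi(p)$. The map $\tau=\exp_p^{g_2}\circ(d\pi_p)^{-1}$ sends the half ball of $B_{x'}$ into $B_x$, takes the origin to $p$, and commutes with the projections to $M$. It preserves both metrics, and identifies the algebras $\n_{i,x'}$ and $\n_{i,x}$, their groups, and their local actions.

\begin{proposition}\label{prop-theta}
Under the hypotheses of Theorem \ref{thm-main}, with $\epsilon_0$ small, Lemma \ref{lem-match} applies at every $x$ with $(i,j)=(1,2)$. For $p$ sufficiently close to $o$, the identification $\tau$ preserves $\Lambda_1$ and $\theta$.
\end{proposition}

\begin{proof}
We claim that $\delta_1(x)\le C\delta_2(x)$. We may suppose that $\delta_2(x)<\delta_1(x)$. Then $\delta_2(x)\le\epsilon\iota_1(x)$ by \eqref{eq-collapse}, and Lemma \ref{lem-match} gives an injective $C$-Lipschitz homomorphism $N_2\to N_1$. It is onto because $\dim\n_1\le\dim\n_2$. It induces a $C$-Lipschitz surjection $\Lambda_2\backslash N_2\to\Lambda_1\backslash N_1$, which proves the claim. Thus $\delta_1(x)\le C\epsilon\iota_2(x)\le c_2\iota_2(x)$.

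As $p\to o$, the norms and the number $\delta_1$ at $x'$ converge to those at $x$. By Lemma \ref{lem-deck}(2), the short generators of either version of $\Lambda_1$ act as deck transformations, and so belong to the other version. On these generators the two versions of $\theta$ agree, by \eqref{eq-same} and Lemma \ref{lem-deck}(1). By Lemma \ref{lem-malcev} they agree on $N_1$.
\end{proof}

\section{The Equivariant Map $\Phi$}

For $a\in N_1$ with $|a|\le3\delta_1(x)$, put
\[
m_a=\theta(a)^{-1}\circ a:U\to B .
\]
Two such representatives of a coset $\Lambda_1a$ differ by an element $\lambda$ with $|\lambda|\le6\delta_1(x)$. By \eqref{eq-same}, $m_a$ depends only on the coset. Every coset has a representative with $|a|\le\delta_1(x)$. Using this representative and \eqref{eq-norm}, we get
\begin{equation}\label{eq-m}
\disp m_a\le C\epsilon,\qquad m_a(bz)=\theta(b)\,m_{ab}(z),
\end{equation}
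the latter for $b\in N_1$ near $e$ and $z,bz\in U$.

Let $da$ be the right-invariant probability measure on $\Lambda_1\backslash N_1$, and let $dz$ be the volume measure of $g_1$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$. Put $s=T\epsilon$, where $T=T(n,K,L)$ is large enough that $\disp m_a\le s$. Its final value is fixed in Section 5, and $\epsilon_0$ is chosen afterwards, with $12Ls<\rho$. For $d_1(o,p)<s$ and $y\in U$ define
\begin{equation}\label{eq-energy}
E(p,y)=\frac12\int_{\Lambda_1\backslash N_1}\int_U\chi\Bigl(\frac{d_1(p,z)}s\Bigr)\,d_2^2(y,m_az)\,dz\,da .
\end{equation}

The points $m_az$ that contribute lie within $g_2$-distance $3Ls$ of $o$. By \eqref{eq-hess}, $E(p,\cdot)$ has positive definite Hessian. It therefore has a unique minimum point $\hat\Phi(p)$, which lies within $6Ls$ of $o$. Since $E$ is smooth, so is $\hat\Phi$, by the implicit function theorem. We define
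\[
\Phi(x)=\pi(\hat\Phi(o)).
\]

\begin{proposition}\label{prop-Phi}
The map $\Phi$ is smooth, moves points by at most $6Ls$ in $g_2$, is homotopic to the identity, and satisfies Theorem \ref{thm-main}(1).
\end{proposition}

\begin{proof}
Let $p$ be close to $o$ and $x'=\pi(p)$. By Proposition \ref{prop-theta}, the energies formed at $x$ and $x'$ satisfy $E_{x'}(o,y)=E_x(p,\tau y)$. Hence $\tau\hat\Phi_{x'}(o)=\hat\Phi_x(p)$, and so $\Phi\circ\pi=\pi\circ\hat\Phi$ near $o$.

The same identity shows that the vector field $X(x)=\hat\Phi_x(o)\in T_xM$ is smooth, since $X(\pi p)=d\pi(\log^2_p\hat\Phi(p))$. Its length is at most $6Ls$, and $\exp^{g_2}(tX)$ is a homotopy from the identity to $\Phi$.

Let $b\in N_1$ be close to $e$. It acts by a $g_1$-isometry, and $\theta(b)$ acts by a $g_2$-isometry. Substitute $bz$ for $z$ in \eqref{eq-energy}, and use \eqref{eq-m} and the right invariance of $da$. This gives $E(bp,\theta(b)y)=E(p,y)$, whence
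\[
\hat\Phi(bp)=\theta(b)\hat\Phi(p).
\]
Differentiating in $b$ gives $d\hat\Phi(\xi)=(\theta\xi)\circ\hat\Phi$. Let $\theta_x\xi$ be the image under $\pi$ of the germ of $\theta\xi$ at $\hat\Phi(o)$. The homomorphism $\theta_x$ is injective by \eqref{eq-norm}.
\end{proof}

\section{Non-degeneracy and Proofs of the Stability Theorems}

\begin{proposition}\label{prop-nondeg}
One can choose $\eta(n,L)$, $T(n,K,L)$ and $\epsilon_0(n,K,L)$ so that $d\Phi$ is everywhere invertible whenever $(g_1,g_2)$ has oscillation at most $\eta$ at scale $2L^2s$.
\end{proposition}

\begin{proof}
Fix $x$ and put $y=\hat\Phi(o)$. For $v$ in the unit ball of $(T_oB,g_1)$ set
\[
G(v)=s^{-1}\log^2_y\exp^{g_1}_o(sv),\qquad G_a(v)=s^{-1}\log^2_y\bigl(m_a\exp^{g_1}_o(sv)\bigr).
\]
Let $J(v)$ be the Jacobian of $\exp_o^{g_1}$ at $sv$, and write $\chi(v)=\chi(|v|)$. Differentiate the equation $\operatorname{grad}_yE(p,\hat\Phi(p))=0$ at $p=o$ in a direction $w$. Only the weight in \eqref{eq-energy} depends on $p$, so the first variation formula gives
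\begin{equation}\label{eq-derivative}
\Hess_yE\bigl(d\hat\Phi(w)\bigr)=-s^n\iint\partial_w\chi(v)\,G_a(v)J(v)\,dv\,da .
\end{equation}
We have $|G_a|\le9L$ and $|J-1|\le Cs^2$. By \eqref{eq-m} and \eqref{eq-hess}, also $|G_a-G|\le C/T$.

Next we show that $G$ is almost affine. Lift the immersion $\psi$ of \eqref{eq-osc} to $B$, with $\psi(0)=o$. For $|v|<2L^2$ put
\[
\psi_1(v)=s^{-1}\log^1_o\psi(sv),\qquad \psi_2(v)=s^{-1}\log_y^2\psi(sv).
\]
Give the domain of $\psi_i$ the constant metric $Q_i=(\psi^*g_i)_0$, and its target the inner product $g_i$. On the region in question the two logarithms distort lengths by a factor at most $1+Cs^2$. So if $s$ is small, $d\psi_i$ distorts lengths by a factor at most $e^{2\eta}$.

The domain contains the $Q_i$-ball of radius $2L$, which contains $B^n(2)$. By Lemma \ref{lem-john}, $\psi_i$ is $\varkappa(\eta\,|\,n,L)$-close on $B^n(2)$ to an affine isometry $I_i$. Lifting radial segments shows that $\psi_1(B^n(2))$ contains the unit ball, provided $e^{2\eta}<2$. Since $G\circ\psi_1=\psi_2$, the map $G$ is $\varkappa(\eta\,|\,n,L)$-close to $I=I_2\circ I_1^{-1}$. The linear part $I'$ of $I$ satisfies $|I'w|\ge|w|/L$, because $Q_1$ and $Q_2$ are $L$-equivalent.

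Altogether,
\[
|G_aJ-I|\le\beta:=\varkappa(\eta\,|\,n,L)+C/T+Cs^2 .
\]
Integration by parts gives $-\int\partial_w\chi\cdot I\,dv=(\int\chi)\,I'w$. Hence the right side of \eqref{eq-derivative} has norm at least
\[
s^n|w|\Bigl(L^{-1}\int\chi-\beta\int|\nabla\chi|\Bigr).
\]
Choose first $\eta$ small, then $T$ large, and finally $\epsilon_0$ small. The bracket is then positive, so $d\hat\Phi(w)\ne0$ for $w\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $C_0=6L^2T$. Proposition \ref{prop-Phi} gives everything except (2). Under the hypothesis of (2), $\Phi$ is a local diffeomorphism by Proposition \ref{prop-nondeg}. It is proper, since $M$ is complete and $\Phi$ moves points a bounded distance. Thus it is a covering map. Being homotopic to the identity, it is surjective on fundamental groups, and so has one sheet. The assertions on sheaves now follow from (1).
\end{proof}

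\begin{proof}[Proof of Theorem \ref{thm-cases}]
Take $\psi=\exp_x^{g_1}$ on the ball of radius $r=C_0\epsilon$. Its differential differs by at most $Cr^2$ from $g_1$-parallel transport along radial geodesics. This transport preserves $g_1$. It changes $g_2$-lengths by a factor at most $e^{Cr}$ in case (a), and at most $e^{2\eta/3}$ in case (b). So \eqref{eq-osc} holds when $\epsilon_0$ is small.
\end{proof}

\section{A Counterexample on $S^9$}

We use two facts from differential topology. First, there is an exotic $8$-sphere $\Sigma^8$ \cite{KM}, and it is obtained by gluing two discs along an orientation-preserving diffeomorphism of $S^7$ \cite{Sm}. Second, $\CP^4\#\Sigma^8$ is not diffeomorphic to $\CP^4$. This is Kawakubo's theorem that the inertia group of $\CP^4$ is trivial \cite{Kaw}; see also \cite{Kas}. (Both manifolds have signature $1$, so a diffeomorphism would preserve orientation.)

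The identity map between these two manifolds can be made bi-Lipschitz and singular at only one point. In the Hopf bundle the singular set is a circle. We remove it by a modification along a spanning disc, whose Lipschitz constant does not depend on how thin its support is.

\begin{proof}[Proof of Theorem \ref{thm-example}]
\emph{Step 1: the bases.} Write $\R^8=\R\times\R^7$, with coordinates $(t,v)$. After an isotopy, the gluing map of $\Sigma^8$ is supported in a small disc about $(1,0)\in S^7$. In the coordinate $v/t$ it becomes a diffeomorphism $\phi$ of $\R^7$ supported in the open unit ball. Define
\[
P(t,v)=\bigl(t,\,t\phi(v/t)\bigr)\quad(t>0),\qquad P(t,v)=(t,v)\quad(t\le0).
\]
This homeomorphism is positively homogeneous of degree one and is a diffeomorphism off the origin. Hence $dP$ and $dP^{-1}$ are bounded.

Let $Y=\CP^4$, and let $\kappa=(t,v):V\to\R^8$ be a chart onto $\R^8$ centered at a point $p$. Let $Y'$ be the same topological space, with the old smooth structure off $p$ and with the chart $P\circ\kappa$ at $p$. In the new chart the disc $\{|\kappa|\le1\}$ is a smooth star-shaped disc, and $P$ induces the gluing map of $\Sigma^8$ on the sphere of rays. Thus $Y'\cong\CP^4\#\Sigma^8$.

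Fix smooth metrics $h$ on $Y$ and $h'$ on $Y'$ with $|\sec|\le\frac12$. Rescaling $\kappa$ if necessary, we may take $h$ to be Euclidean in $\kappa$ near $p$. By the bounds on $dP^{\pm1}$, the two metrics are $L_1$-equivalent off $p$ for some $L_1$.

\emph{Step 2: the collapsed metrics.} Let $f:M=S^9\to Y$ be the Hopf bundle and let $\gamma=f^{-1}(p)$. Trivialize the principal bundle over $V$, with fiber coordinate $\vartheta\in\R/2\pi\mathbb Z$. Replacing $\kappa\times\mathrm{id}$ by $(P\circ\kappa)\times\mathrm{id}$ makes the same topological space into a smooth principal circle bundle $M'\to Y'$.

Choose a connection form $\alpha$ on $M$ that equals $d\vartheta$ near $\gamma$. It is also smooth on $M'$. The metrics
\[
g_\epsilon=f^*h+\epsilon^2\alpha^2\ \text{ on }M,\qquad g'_\epsilon=f^*h'+\epsilon^2\alpha^2\ \text{ on }M'
\]
are circle invariant, have orbits of length $2\pi\epsilon$, and are $L_1$-equivalent off $\gamma$.

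In a local trivialization, with $\zeta=\epsilon\vartheta$, we have $g_\epsilon=h+(d\zeta+\epsilon\omega)^2$ for a fixed form $\omega$ on the base. This converges smoothly to a product metric as $\epsilon\to0$, so $|\sec|\le1$ for small $\epsilon$. It also follows that the lifted orbits in $FM$ have length $O(\epsilon)$, and that the metrics on $FM/S^1$, which is the frame bundle of $TY\oplus\R$, converge smoothly. Hence \eqref{eq-collapse} holds with $O(\epsilon)$ in place of $\epsilon$. The same applies to $g'_\epsilon$.

It remains to find, for each fixed $\epsilon$, a diffeomorphism $H:(M',g'_\epsilon)\to(M,g_\epsilon)$ whose bi-Lipschitz constant is bounded independently of $\epsilon$.

\emph{Step 3: a framed disc.} Since $S^9$ is simply connected, general position extends a short collar $\{0\le t\le t_0,\ v=0\}\times S^1$ to an embedded $2$-disc $D\subset M$ with $\partial D=\gamma$. Near $\partial D$, the fields $\partial_{v_1},\dots,\partial_{v_7}$ form an orthonormal frame of the $g_\epsilon$-normal bundle $\nu D$. We claim that the obstruction $k\in\pi_1(SO(7))=\mathbb Z/2$ to extending this frame over $D$ vanishes.

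Let $z$ be the position vector of $S^9\subset\mathbb C^5=\R^{10}$. Along $\gamma$, the bases
\[
(z,\ \partial_\vartheta,\ \partial_t,\ \partial_{v_1},\dots,\partial_{v_7})
\]
are obtained from a single basis by multiplication by $e^{\sqrt{-1}\vartheta}$. This loop has class $5\equiv1$ in $\pi_1(GL^+(10,\R))=\mathbb Z/2$.

Now compute the same class using trivializations over $D$ of the summands of $\R^{10}=\R z\oplus TD\oplus\nu D$. The pair $(\partial_\vartheta,\partial_t)$ consists of the tangent and the inward normal of $\partial D$ in $D$, so it turns once. The class is therefore $1+k$, and $k=0$.

Extend the frame over $D$. For small $\sigma>0$, depending on $\epsilon$, the normal exponential map embeds $D\times B^7(\sigma)$ in $M$, and on this tube $g_\epsilon$ is $2$-equivalent to the product metric $g_\epsilon|_D+dv^2$. Near $\partial D$ the tube coordinates agree with $(t,\vartheta;v)$, because $g_\epsilon$ is a flat product there.

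\emph{Step 4: the diffeomorphism.} Choose a smooth function $\ell:D\to[0,\sigma)$ that is positive in the interior, equals $t$ near $\partial D$, and satisfies $|d\ell|\le1$. A function of $t$ that becomes constant inside the collar will do. Define
\[
H(q,v)=\bigl(q,\ \ell(q)\,\phi(v/\ell(q))\bigr)\qquad\text{on }\operatorname{int}D\times B^7(\sigma),
\]
and let $H$ be the identity elsewhere.

The map $H$ is the identity off the compact set $\{|v|\le\ell(q)\}$, which meets the frontier of the tube only in $\gamma$. So $H$ restricts to a diffeomorphism of $M\setminus\gamma$, whose inverse is given by the same formula with $\phi^{-1}$. Near $\gamma$ we have $H=P\times\mathrm{id}$. As a map from $M'$ to $M$, it is therefore the identity in the defining charts near $\gamma$. Thus $H:M'\to M$ is a diffeomorphism.

With $w=v/\ell(q)$,
\[
dH(\dot q,\dot v)=\Bigl(\dot q,\ d\phi_w(\dot v)+\bigl(\phi(w)-d\phi_w(w)\bigr)\,d\ell(\dot q)\Bigr).
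\]
The function $\phi(w)-d\phi_w(w)$ has compact support. Hence, in the product metric, $dH$ is bounded by a constant $C_\phi\ge1$ depending only on $\phi$, and likewise $dH^{-1}$. It follows that $g_\epsilon$ and $H_*g'_\epsilon$ are $L$-equivalent off $\gamma$ with $L=4C_\phi L_1$. By continuity this holds on all of $S^9$. The constant $L$ is independent of $\epsilon$.

Finally, a diffeomorphism carrying one of the two circle structures into the other would map orbits onto orbits. It would descend to a diffeomorphism between $\CP^4$ and $\CP^4\#\Sigma^8$, and there is none.
\end{proof}

In this example the two actions are conjugate by a bi-Lipschitz homeomorphism. We do not decide whether the hypotheses of (S) always give a conjugating homeomorphism.

\end{document}
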